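\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bmu}{\widetilde{\mu}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Networks of unitary oscillators or rigid bodies with connectivity three-quarters are globally synchronizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the non-abelian Kuramoto model, each node of a network carries a matrix in place of a phase. The main examples are Lohe's model on the unitary group $U(d)$ and attitude synchronization on the rotation group $SO(3)$. Sparse networks of such oscillators can be trapped away from synchrony. How dense must a network be to rule this out? We prove that on $U(d)$, for every $d$, and on $SO(3)$, identical oscillators synchronize from almost all initial conditions whenever each is coupled to at least $3/4$ of the others. For each of these groups, $3/4$ is the exact threshold above which all nonsynchronous equilibria are linearly unstable. For $SO(d)$ with $d\geq4$, we prove that this threshold lies between $3/4$ and $4/5$.
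\end{abstract}

\maketitle

\begin{quotation}
A phase oscillator has one degree of freedom, a rotating satellite has three, and a quantum oscillator with $d$ levels has $d^2$. More degrees of freedom give a network more ways to get stuck, so one might expect that more wiring is needed to guarantee synchrony. We show that, as far as linear stability can tell, no extra wiring is needed for satellites or quantum oscillators. The proof looks for an instability in the direction where the population is least coherent. It finds one by comparing a moment of the whole population with an average over the pairs of oscillators that are not coupled.
\end{quotation}

\section{Introduction}
Many synchronizing systems have states that do not commute. Lohe~\cite{lohe} proposed a Kuramoto model on $U(d)$ to describe quantum oscillators, and the same equations on $SO(3)$ are used to align rigid bodies.~\cite{sarlette} For identical oscillators, viewed in a rotating frame, the model is
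\begin{equation}
\frac{dR_j}{dt}=\frac12\sum_{k=1}^nA_{jk}\left(R_k-R_jR_k^*R_j\right),\qquad 1\leq j\leq n.
\label{eq:model}
\end{equation}
Here $R_j$ lies in $U(d)$ or in $SO(d)$, the star denotes the conjugate transpose, and $A$ is the adjacency matrix of an undirected graph. Taking $R_j=e^{i\theta_j}\in U(1)$ gives the usual Kuramoto model. A network is \emph{globally synchronizing} on the group if almost every solution converges to a \emph{synchronous state} $R_1=\cdots=R_n$.

Write $|\cdot|$ for the Euclidean norm of a vector, matrix, or tensor. Then~\eqref{eq:model} is the gradient flow of
\[
\mathcal E=\frac14\sum_{j,k}A_{jk}|R_j-R_k|^2.
\]
We call an equilibrium \emph{stable} if the Hessian of $\mathcal E$ there is positive semidefinite. This includes all local minima and all marginal cases. Every trajectory of an analytic gradient flow on a compact manifold converges, and those that converge to linearly unstable equilibria fill a null set (see Section~1.2 of McRae and Boumal~\cite{mcraeboumal}). Hence a network is globally synchronizing if all its stable equilibria are synchronous.

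The \emph{connectivity} $\mu$ of a network is its minimum degree divided by $n-1$. For phase oscillators, Taylor~\cite{taylor} discovered that a large enough connectivity guarantees global synchrony. His constant was lowered by Ling, Xu, and Bandeira,~\cite{lxb} by Lu and Steinerberger,~\cite{lu} and then to $3/4$ by Kassabov, Strogatz, and Townsend.~\cite{kst} That value is the limit of linear stability analysis. Using nonlinear arguments on the circle, Lepsveridze and Zhang~\cite{lz} recently went below it, and O'Keeffe~\cite{okeeffe} reached $0.717$.

Much less is known for matrices. Sarlette and Sepulchre~\cite{sarlette} treated complete graphs and trees, and equilibria of the unitary model on other networks have been studied as well.~\cite{deville,quantum} Some hypothesis on the network is necessary, because Markdahl~\cite{markdahl} showed that multiply connected state spaces, such as these groups, admit connected networks that fail to synchronize. Global results for general networks instead enlarge the state space to $p\times d$ matrices with orthonormal columns. Improving on Markdahl, Thunberg, and Gon\c{c}alves,~\cite{mtg} McRae and Boumal~\cite{mcraeboumal} proved that every connected network then synchronizes if $p\geq d+2$ in the real case, or $2p\geq3d$ in the complex case. Ling's spectral criteria~\cite{ling} also require $p>d$. McRae~\cite{mcrae} gave a spectral criterion that covers $SO(2)$, and noted that its proof has no obvious extension to larger orthogonal groups. We are not aware of any published minimum-degree criterion for~\eqref{eq:model} on a non-abelian group.

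In this paper, we prove that $\mu\geq3/4$ guarantees global synchrony on every $U(d)$ (Theorem~\ref{thm:U}) and on $SO(3)$ (Theorem~\ref{thm:SO3}). No smaller constant excludes nonsynchronous stable equilibria (Theorem~\ref{thm:sharp}). For $SO(d)$ with $d\geq4$ we do not determine the best constant, but we show that $4/5$ suffices in every dimension (Theorem~\ref{thm:SOd}).

The strategy is that of Kassabov, Strogatz, and Townsend.~\cite{kst} They write a stability inequality as a sum over all pairs minus a sum over non-neighbors. They retain a second moment in the first sum, apply the Cauchy--Schwarz inequality to the equilibrium equations in the second, and finish with a tangent-line bound. To make this work uniformly in $d$, we test stability along the smallest singular direction of the mean matrix, and we use a moment that couples one column of each oscillator to the matching row. Rotations call for different moments, which we introduce in Sections~\ref{sec:SO3} and~\ref{sec:SOd}.

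\section{Self-loops and non-neighbors}
Self-loops have no effect on~\eqref{eq:model}. As in Ref.~\onlinecite{kst}, we set $A_{jj}=1$ and use
\[
\bmu=\frac{\mu(n-1)+1}{n}.
\]
Note that $\bmu\geq\mu$, and that $\mu\geq3/4$ implies $\bmu>3/4$.

Fix $0<\delta\leq1/4$ with $\bmu\geq1-\delta$. Then each node has at most $\delta n$ non-neighbors, and the network is connected. It is useful to make the complementary graph regular by giving it weighted loops. Let $N_{jk}=1-A_{jk}$ for $j\neq k$, and choose $N_{jj}\geq0$ so that every row of $N$ sums to $\delta n$. If $\bmu>1-\delta$, then every $N_{jj}$ is positive. For quantities $a_j$ and $h_{jk}$, define
\[
\av{a}=\frac1n\sum_ja_j,\qquad
\av{h}=\frac1{n^2}\sum_{j,k}h_{jk},\qquad
\av{h}_N=\frac1{\delta n^2}\sum_{j,k}N_{jk}h_{jk}.
\]
The last expression is an average over a random pair in which each member is uniformly distributed. Thus, for vectors $a_j$,
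\begin{equation}
\av{a_j^*a_k}=|\av{a}|^2,\qquad
\av{a_j+a_k}_N=2\av{a},\qquad
\av{|a_j+a_k|^2}_N\geq4|\av{a}|^2.
\label{eq:averages}
\end{equation}

\begin{lemma}\label{lm:N}
Let $h_{jk}$ be real numbers and $b_{jk}$ be vectors, with $h_{jj}=0$ and $b_{jj}=0$.

(i) If $\sum_{j,k}A_{jk}h_{jk}\leq0$, then $\av{h}\leq\delta\av{h}_N$.

(ii) If $\sum_kA_{jk}b_{jk}=0$ for every $j$, then
\[
\frac1n\sum_j\Big|\frac1n\sum_kb_{jk}\Big|^2\leq\delta^2\av{|b|^2}_N.
\]
\end{lemma}
\begin{proof}
Off the diagonal, $A_{jk}=1-N_{jk}$, which gives (i). In (ii) it gives $\sum_kb_{jk}=\sum_kN_{jk}b_{jk}$. By Cauchy--Schwarz, the squared norm of this vector is at most $\delta n\sum_kN_{jk}|b_{jk}|^2$. Now sum over $j$.
\end{proof}

\section{The matrix order parameter and tests for stability}
The complex order parameter of the Kuramoto model is replaced by the matrix $M=\av{R}$. The energy is unchanged when every $R_j$ is replaced by $OR_jO'$, for fixed $O$ and $O'$ in the group. By the singular value decomposition, we may therefore assume that
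\[
M=\diag(m_1,\ldots,m_d),
\]
where $1\geq m_1\geq\cdots\geq m_d\geq0$ on $U(d)$, and $1\geq m_1\geq\cdots\geq m_{d-1}\geq|m_d|$ on $SO(d)$. We keep this normalization through Section~\ref{sec:SOd}. The coherence of the population in its weakest direction is
\[
\rho=m_d\quad\text{on }U(d),\qquad
\rho=\tfrac12(m_{d-1}+m_d)\quad\text{on }SO(d).
\]
In both cases $\rho\geq0$.

On $U(d)$, we call every unit vector $v\in\mathbb C^d$ \emph{admissible}. On $SO(d)$, we reserve this word for unit vectors with $v^Tv=0$. These are the vectors $(a+ib)/\sqrt2$ with $a$ and $b$ real and orthonormal. In both cases, $v^*Mv\geq\rho$ for all admissible $v$.

\subsection{Inequalities that hold at a stable equilibrium}
In part (ii) of the next lemma, we perturb every oscillator by the tangential part of one fixed matrix. Perturbations of this kind were used in Refs.~\onlinecite{mtg,mcraeboumal}.

\begin{lemma}\label{lm:stable}
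At an equilibrium, the matrices $S_j=\sum_kA_{jk}R_kR_j^*$ are Hermitian. If the equilibrium is stable, then the following hold.

(i) For every $j$ and every admissible $v$, we have $v^*S_jv\geq0$.

(ii) For every $d\times d$ matrix $B$, required to be real on $SO(d)$,
\begin{equation}
\sum_{j,k}A_{jk}\re\tr\Big[B^*(I-R_kR_j^*)B(I-R_j^*R_k)-\big(B^*(R_j-R_k)\big)^2\Big]\leq0.
\label{eq:test}
\end{equation}
\end{lemma}
\begin{proof}
The right side of~\eqref{eq:model} is $\frac12(S_j-S_j^*)R_j$, which proves the first claim. Let $\Omega_j$ be skew-Hermitian, and real on $SO(d)$, and put $X_j=\Omega_jR_j$. The second derivative of $\mathcal E$ along $e^{t\Omega_j}R_j$ at $t=0$ is
\begin{equation}
H=\sum_j\tr(X_j^*S_jX_j)-\sum_{j,k}A_{jk}\re\tr(X_j^*X_k).
\label{eq:hessian}
\end{equation}
If only oscillator $j$ moves, then $H\geq0$ gives $\tr(\Omega_j^*S_j\Omega_j)\geq0$. Part (i) follows by taking $\Omega_j=ivv^*$ on $U(d)$ and $\Omega_j=i(vv^*-\bar vv^T)$ on $SO(d)$.

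For (ii), take $\Omega_j=BR_j^*-R_jB^*$, so that $X_j=B-R_jB^*R_j$. Since $S_j$ is Hermitian,
\begin{align*}
\tr(X_j^*S_jX_j)&=\re\tr\big[B^*S_jB+B^*BR_j^*S_jR_j-2B^*S_jR_jB^*R_j\big]\\
&=\sum_kA_{jk}\re\tr\big[B^*R_kR_j^*B+B^*BR_j^*R_k-2B^*R_kB^*R_j\big].
\end{align*}
Also,
\[
\re\tr(X_j^*X_k)=\re\tr\big[B^*B+B^*R_kR_j^*BR_j^*R_k-(B^*R_j)^2-(B^*R_k)^2\big].
\]
Substituting these into~\eqref{eq:hessian} shows that the left side of~\eqref{eq:test} equals $-H$.
\end{proof}

We need two special cases. Below, $e_1,\ldots,e_d$ is the standard basis.

\begin{cor}\label{cor:tests}
At a stable equilibrium on $U(d)$, let $f_j=R_je_d$ and $g_j=R_j^Te_d$ be the last column and the last row of $R_j$. Then
\begin{equation}
\sum_{j,k}A_{jk}\re\big[(1-f_j^*f_k)(1-g_j^*g_k)\big]\leq0.
\label{eq:testU}
\end{equation}
At a stable equilibrium on $SO(d)$, let $z_{jk}=d-\tr(R_j^TR_k)=\frac12|R_j-R_k|^2$. Then, for $1\leq l\leq d$,
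\begin{equation}
\sum_{j,k}A_{jk}\big(1-e_l^TR_j^TR_ke_l\big)(z_{jk}-2)\leq0,
\label{eq:testcolumn}
\end{equation}
and hence
\begin{equation}
\sum_{j,k}A_{jk}z_{jk}(z_{jk}-2)\leq0.
\label{eq:testSO}
\end{equation}
\end{cor}
\begin{proof}
For~\eqref{eq:testU}, add the cases $B=e_de_d^T$ and $B=ie_de_d^T$ of~\eqref{eq:test}. The squared terms cancel, and $e_d^TR_kR_j^*e_d=g_j^*g_k$. For~\eqref{eq:testcolumn}, sum the cases $B=e_ae_l^T$ over $a$, and use $|(R_j-R_k)e_l|^2=2(1-e_l^TR_j^TR_ke_l)$. Summing over $l$ gives~\eqref{eq:testSO}.
\end{proof}

\section{Coherence in every direction forces synchrony}
The pull on an oscillator differs from the mean field only by the contribution of its non-neighbors. When $\rho>\delta$, that contribution is too small to hold any eigenvalue outside the right half of the unit circle. A matrix version of the familiar half-circle argument then applies.

\begin{lemma}\label{lm:cap}
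A stable equilibrium on $U(d)$ or $SO(d)$ with $\rho>\delta$ is synchronous.
\end{lemma}
\begin{proof}
Let $e^{i\theta}\neq1$ be an eigenvalue of $R_j$. It has an admissible eigenvector $v$. Indeed, on $SO(d)$ every eigenvector for a nonreal eigenvalue satisfies $v^Tv=0$, and the eigenvalue $-1$ has even multiplicity. Since $S_jR_j=nM-\sum_k(1-A_{jk})R_k$,
\[
(v^*S_jv)\cos\theta=\re(v^*S_jR_jv)\geq n(\rho-\delta)>0.
\]
By Lemma~\ref{lm:stable}(i), $\cos\theta>0$. So every eigenvalue of every $R_j$ has its argument in $(-\pi/2,\pi/2)$.

Now choose $j$ and a unit vector $v$ with $R_jv=e^{i\theta}v$ so that $|\theta|$ is as large as possible. Suppose that $\theta>0$, the case $\theta<0$ being symmetric. For every $k$, the eigenvalues of $e^{-i\theta}R_k$ have arguments in $(-\pi,0]$. Therefore $\im(e^{-i\theta}v^*R_kv)\leq0$, with equality only if $R_kv=e^{i\theta}v$. But
\[
\sum_kA_{jk}e^{-i\theta}v^*R_kv=v^*S_jv
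\]
is real. Hence $R_kv=e^{i\theta}v$ for every neighbor $k$ of $j$, and by connectedness for every $k$. This gives $Mv=e^{i\theta}v$, which is impossible because $M$ is real and diagonal. Thus $\theta=0$, and every $R_j$ equals $I$.
\end{proof}

It remains to show that no stable equilibrium has $\rho\leq\delta$.

\section{Dense networks of unitary oscillators are globally synchronizing}
Let $s_j=e_d^TR_je_d$. The unit vectors $f_j$ and $g_j$ both have $s_j$ as their last entry, and this alone limits the size of the summand in~\eqref{eq:testU}. Define
\[
h_{jk}=\re\big[(1-f_j^*f_k)(1-g_j^*g_k)\big],\qquad
\eta_{jk}=\tfrac12\im(f_j^*f_k+g_j^*g_k),\qquad
w_{jk}=\tfrac12\re(s_j+s_k).
\]

\begin{lemma}\label{lm:pair}
For all $j$ and $k$, we have $h_{jk}+\eta_{jk}^2\leq4(1-w_{jk}^2)^2$.
\end{lemma}
\begin{proof}
Put $a=1-f_j^*f_k$ and $b=1-g_j^*g_k$. Then
\[
h_{jk}+\eta_{jk}^2=(\re a)(\re b)+\tfrac14(\im a-\im b)^2\leq\tfrac14|a+\bar b|^2.
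\]
Let $f_j'$ and $g_j'$ be $f_j$ and $g_j$ with the last entry removed. Both have squared norm $1-|s_j|^2$, and
\[
\tfrac12(a+\bar b)=1-\re(\bar s_js_k)-\tfrac12\big[(f_j')^*f_k'+(g_k')^*g_j'\big].
\]
Each of the two inner products has modulus at most $1-\frac12(|s_j|^2+|s_k|^2)$. Hence
\[
\tfrac12|a+\bar b|\leq2-\tfrac12|s_j+s_k|^2\leq2(1-w_{jk}^2).\qedhere
\]
\end{proof}

We can now prove the main result. The part played by the second Daido order parameter in Ref.~\onlinecite{kst} is taken by the tensor $\av{f\otimes g}$.

\begin{thm}\label{thm:U}
Let $d\geq1$. If $\bmu>3/4$, then every stable equilibrium of~\eqref{eq:model} on $U(d)$ is synchronous. In particular, the network is globally synchronizing on $U(d)$.
\end{thm}
\begin{proof}
Take $\delta=1/4$. By Lemma~\ref{lm:cap}, it is enough to rule out a stable equilibrium with $\rho\leq1/4$. Suppose there is one, and let $\kappa=\av{(\im s)^2}$. Note that $\av{f}=\av{g}=\rho e_d$ and $\av{s}=\rho$.

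We first bound $\av{h}$ from below. By~\eqref{eq:averages},
\[
\av{h}=1-2\rho^2+|\av{f\otimes g}|^2.
\]
One entry of $\av{f\otimes g}$ is $\av{s^2}$. Its real part $x$ satisfies $x=\av{(\re s)^2}-\kappa\geq\rho^2-\kappa$. Since $x^2\geq2\rho^2x-\rho^4$, we obtain
\begin{equation}
\av{h}\geq(1-\rho^2)^2-2\rho^2\kappa.
\label{eq:Ulower}
\end{equation}

Next we use the equilibrium equations. The sums
\[
\sum_kA_{jk}f_j^*f_k=f_j^*S_jf_j,\qquad \sum_kA_{jk}g_j^*g_k=e_d^TS_je_d
\]
are real, so $\sum_kA_{jk}\eta_{jk}=0$. Moreover, $\frac1n\sum_k\eta_{jk}=-\rho\im s_j$. Lemma~\ref{lm:N}(ii) gives
\begin{equation}
\av{\eta^2}_N\geq16\rho^2\kappa.
\label{eq:Utorque}
\end{equation}

Finally, let $L(w)=(1-\rho^2)(1+3\rho^2-4\rho w)$ be the tangent line to $(1-w^2)^2$ at $w=\rho$. For $|w|\leq1$ and $0\leq\rho\leq1/4$,
\[
L(w)-(1-w^2)^2=(w-\rho)^2(2-w^2-2\rho w-3\rho^2)\geq0,
\]
and $L(w)\geq(1-\rho^2)(1-\rho)(1-3\rho)>0$. By Lemma~\ref{lm:pair}, we have $h_{jk}+\eta_{jk}^2\leq4L(w_{jk})$. This is strict for $j=k$, where the left side vanishes, and these pairs have positive weight $N_{jj}$. Since $\av{w}_N=\rho$, it follows that
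\[
\av{h}_N+\av{\eta^2}_N<4(1-\rho^2)^2.
\]
Together with~\eqref{eq:testU}, Lemma~\ref{lm:N}(i), and~\eqref{eq:Utorque}, this yields
\[
\av{h}\leq\tfrac14\av{h}_N<(1-\rho^2)^2-4\rho^2\kappa,
\]
which contradicts~\eqref{eq:Ulower}.
\end{proof}

\section{Dense networks of rigid bodies are globally synchronizing}\label{sec:SO3}
Theorem~\ref{thm:U} does not cover $SO(3)$, because the unstable direction that it finds need not be real. For rotations we use the moments of the corresponding quaternions.

Represent $R_j$ by a unit quaternion $q_j\in\mathbb R^4$, and let $x_{jk}=(q_j^Tq_k)^2$. We use two standard facts. First, $\tr(R_j^TR_k)=4x_{jk}-1$. Second, if $q$ represents $R$, then the diagonal entries of $qq^T$ are $\frac14(1\pm R_{11}\pm R_{22}\pm R_{33})$, with an even number of minus signs, and the other entries are linear in the off-diagonal entries of $R$. It follows that
\[
C=\av{qq^T}=\diag(p_0,p_1,p_2,p_3),
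\]
where the $p_a$ are nonnegative and sum to $1$. The largest is $p_0=\frac14(1+m_1+m_2+m_3)$. With $p_1=\frac14(1+m_1-m_2-m_3)$ we have $p_0-p_1=\rho$, so
\begin{equation}
p_0\leq\tfrac12(1+\rho).
\label{eq:p0}
\end{equation}
Write $u=\tr C^2$.

\begin{lemma}\label{lm:quaternion}
If $\delta=1/4$, then every stable equilibrium on $SO(3)$ satisfies
\begin{equation}
\tfrac34(1-2u)(1-2u+2u^2)+\sum_ap_a(p_a-u)^2(6-6u-3p_a)+\tfrac14\av{x}_N\leq0.
\label{eq:quaternion}
\end{equation}
\end{lemma}
\begin{proof}
The energy is a constant minus $2\sum_{j,k}A_{jk}x_{jk}$. So at an equilibrium, the vectors $b_{jk}=(q_j^Tq_k)q_k-x_{jk}q_j$ satisfy $\sum_kA_{jk}b_{jk}=0$. We have $|b_{jk}|^2=x_{jk}(1-x_{jk})$ and $\frac1n\sum_kb_{jk}=Cq_j-(q_j^TCq_j)q_j$. Lemma~\ref{lm:N}(ii) gives
\[
\av{x(1-x)}_N\geq16W,\qquad\text{where }W=\tr C^3-\av{(q^TCq)^2}.
\]
Since $z=4(1-x)$, the summand $z(z-2)$ in~\eqref{eq:testSO} is $8h$, where now $h=(1-x)(1-2x)$. For $0\leq x\leq1$ we have $h\leq1-x-\frac32x(1-x)$. Hence Lemma~\ref{lm:N}(i) gives
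\begin{equation}
\av{h}\leq\tfrac14-\tfrac14\av{x}_N-6W.
\label{eq:SO3upper}
\end{equation}

For a lower bound, let $T=\av{q\otimes q\otimes q\otimes q}$. By~\eqref{eq:averages}, $\av{h}=1-3u+2|T|^2$. We compare $T$ with the tensor
\[
Z_{abce}=\tfrac12(C_{ab}C_{ce}+C_{ac}C_{be}+C_{ae}C_{bc}).
\]
Their inner product is $T\cdot Z=\frac32(\tr C^3-W)$, and $|Z|^2=\frac34(u^2+2\tr C^4)$. From $|T|^2\geq2T\cdot Z-|Z|^2$, we get
\[
\av{h}\geq1-3u-\tfrac32u^2+6\tr C^3-3\tr C^4-6W.
\]
When this is combined with~\eqref{eq:SO3upper}, the terms in $W$ cancel, leaving
\[
\tfrac34-3u-\tfrac32u^2+\sum_ap_a\phi(p_a)+\tfrac14\av{x}_N\leq0,
\qquad\phi(p)=6p^2-3p^3.
\]
To reach~\eqref{eq:quaternion}, substitute $\phi(p)=\phi(u)+\phi'(u)(p-u)+(p-u)^2(6-6u-3p)$ and use $\sum_ap_a(p_a-u)=0$.
\end{proof}

\begin{thm}\label{thm:SO3}
If $\bmu>3/4$, then every stable equilibrium of~\eqref{eq:model} on $SO(3)$ is synchronous. In particular, the network is globally synchronizing on $SO(3)$.
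\end{thm}
\begin{proof}
Take $\delta=1/4$. By Lemma~\ref{lm:cap}, it suffices to show that~\eqref{eq:quaternion} fails when $\rho\leq1/4$. In that case $p_0\leq5/8$ by~\eqref{eq:p0}. Since $u\leq\min\{p_0,\,p_0^2+(1-p_0)^2\}$, we have $u\leq17/32$. Therefore $6-6u-3p_a\geq15/16$ for every $a$.

If $u\leq1/2$, then the first two terms of~\eqref{eq:quaternion} are nonnegative. The third is positive because $N_{jj}>0$ and $x_{jj}=1$. So~\eqref{eq:quaternion} fails.

Now let $u>1/2$, so that $1/2<p_0\leq5/8$. We compare each term with $2u-1$. As $1-2u+2u^2\leq257/512$, the first term is at least $-\frac25(2u-1)$. The bound $u\leq p_0^2+(1-p_0)^2$ gives both $p_0-u\geq(1-p_0)(2p_0-1)$ and $(2p_0-1)^2\geq2u-1$. Applying Cauchy--Schwarz to $\sum_{a\geq1}p_a(u-p_a)=p_0(p_0-u)$, we find that
\[
\sum_ap_a(p_a-u)^2\geq\frac{p_0(p_0-u)^2}{1-p_0}\geq p_0(1-p_0)(2u-1)\geq\tfrac{15}{64}(2u-1).
\]
Thus the second term is at least $\frac15(2u-1)$. Finally,~\eqref{eq:averages} with $a_j=q_j\otimes q_j$ gives $\av{x}_N\geq2u-1$. Since $-\frac25+\frac15+\frac14>0$, the inequality~\eqref{eq:quaternion} fails again.
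\end{proof}

\section{For rotations in any dimension, connectivity four-fifths is enough}\label{sec:SOd}
In four or more dimensions, a rotation can act in several planes at once. We handle this with two geometric inequalities. Throughout this section, $v=(e_{d-1}+ie_d)/\sqrt2$.

\begin{lemma}\label{lm:geometry}
(i) If $Q\in SO(d)$ and $\alpha=v^*Qv$, then $d-\tr Q\geq4-2\re\alpha-2|\alpha|$.

(ii) For a real orthogonal matrix $U$ with determinant $-1$, let $\tau(U)=d-2-\tr U$. Then $\tau(U)\geq0$, and any two such matrices satisfy
\[
\tfrac12|U-U'|^2\leq4+2\tau(U)+2\tau(U').
\]
\end{lemma}
\begin{proof}
(i) Let $G_\theta$ be the rotation of the last coordinate plane with $G_\theta v=e^{i\theta}v$. The loop $QG_\theta$, for $0\leq\theta\leq2\pi$, is not contractible in $SO(d)$. By the Cayley transform, the rotations without the eigenvalue $-1$ form a contractible set. So some $QG_\theta$ has the eigenvalue $-1$, necessarily with multiplicity at least two. For this $\theta$,
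\[
d-4\geq\tr(QG_\theta)=\tr Q-2\re\alpha+2\re(e^{i\theta}\alpha)\geq\tr Q-2\re\alpha-2|\alpha|.
\]

(ii) The matrix $U$ has the eigenvalue $-1$, so $\tau(U)\geq0$. Let $K=(U+U')/2$. Since $|U-I|^2=4+2\tau(U)$, the parallelogram law gives
\[
\tfrac12|U-U'|^2=8+2\tau(U)+2\tau(U')-2|K-I|^2.
\]
We must show that $|K-I|^2\geq2$. Write $U^TU'=Y^2$, where $Y\in SO(d)$ has rotation angles in $[0,\pi/2]$. Then $K=O\Gamma$, where $O=UY$ has determinant $-1$ and $\Gamma=(Y+Y^T)/2$ is positive semidefinite. The smallest eigenvalue $\lambda$ of $\Gamma$ is either $1$ or repeated. The symmetric part of $I-O$ is positive semidefinite and has trace at least $2$. Therefore
\[
|K-I|^2=|\Gamma-I|^2+2\tr\big[(I-O)\Gamma\big]\geq2(1-\lambda)^2+4\lambda\geq2.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:SOd}
Let $d\geq2$. If $\bmu\geq4/5$, then every stable equilibrium of~\eqref{eq:model} on $SO(d)$ is synchronous. In particular, the network is globally synchronizing on $SO(d)$.
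\end{thm}
\begin{proof}
Take $\delta=1/5$. By Lemma~\ref{lm:cap}, it suffices to rule out a stable equilibrium with $\rho\leq\delta$. Put $\rho'=(m_{d-1}-m_d)/2\geq0$ and $\gamma=|Mv|^2=\rho^2+\rho'^2$. We derive incompatible bounds on $\gamma$.

Let $\tau_j=\tau(DR_j)$, where $D=\diag(1,\ldots,1,-1)$. Lemma~\ref{lm:geometry}(ii) gives $2z_{jk}-4\leq4+4\tau_j+4\tau_k$, and the right side is positive. Since $z(z-2)\geq2z-4$, it follows from~\eqref{eq:testSO} that
\[
2\av{z}-4\leq\frac1{n^2}\sum_{j,k}(1-A_{jk})(2z_{jk}-4)\leq\delta\big(4+8\av{\tau}\big).
\]
On the other hand, $\sum_{l\leq d-2}(1-m_l)=\av{\tau}+2\rho'$, and $m_l\geq\rho+\rho'$ for $l\leq d-2$. Hence
\begin{align*}
\av{z}=\sum_l(1-m_l^2)&\geq2-2\gamma+(1+\rho+\rho')\big(\av{\tau}+2\rho'\big)\\
&\geq2-2\rho^2+2\rho'(1+\rho)+\av{\tau}.
\end{align*}
As $4\delta\leq1$, these two estimates give $\rho'(1+\rho)\leq\delta+\rho^2\leq\delta(1+\rho)$. So $\rho'\leq\delta$, and $\gamma\leq2/25$.

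For the opposite bound, let $y_j=R_jv$, $\alpha_{jk}=y_j^*y_k$, and $c_{jk}=\re\alpha_{jk}$. Averaging~\eqref{eq:testcolumn} over $l=d-1$ and $l=d$ gives $\sum_{j,k}A_{jk}(1-c_{jk})(z_{jk}-2)\leq0$. By Lemma~\ref{lm:geometry}(i) and $2|\alpha|\leq1+|\alpha|^2$, we have $(1-c)(z-2)\geq\psi$, where
\[
\psi=(1-c)(1-2c-|\alpha|^2)=1-3c+\re(\alpha^2)+c|\alpha|^2.
\]
Since $\psi_{jj}=0$, Lemma~\ref{lm:N}(i) gives $\av{\psi}\leq\delta\av{\psi}_N$. By~\eqref{eq:averages},
\[
\av{\psi}=1-3\gamma+|\av{y\otimes y}|^2+|\av{y\otimes y\otimes\bar y}|^2\geq1-3\gamma.
\]
Also $1-2c-|\alpha|^2\leq2-(1+c)^2\leq2$, so $\psi_{jk}\leq2(1-c_{jk})=4-|y_j+y_k|^2$. Using~\eqref{eq:averages} once more, we conclude that
\begin{equation}
1-3\gamma\leq4\delta(1-\gamma).
\label{eq:gamma}
\end{equation}
For $\delta=1/5$, this says that $\gamma\geq1/11>2/25$, a contradiction.
\end{proof}

\section{Networks with connectivity three-quarters}
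We now show that the hypothesis $\bmu>3/4$ in Theorems~\ref{thm:U} and~\ref{thm:SO3} cannot be relaxed if all nonsynchronous stable equilibria are to be excluded. The example is the marginal four-cluster state that Townsend, Stillman, and Strogatz~\cite{tss} found for phase oscillators. We check that the extra directions available to matrices do not destabilize it.

\begin{thm}\label{thm:sharp}
For every $n$ divisible by $4$, there is a network with $\bmu=3/4$ that has a nonsynchronous stable equilibrium on $U(d)$ for every $d\geq1$, and on $SO(d)$ for every $d\geq2$.
\end{thm}
\begin{proof}
Split the nodes into four cliques of size $t=n/4$, labeled by $\mathbb Z_4$, and join consecutive cliques completely. Let $a(j)$ be the label of node $j$.

On $U(d)$, take $R_j=i^{a(j)}I$. Then $S_j=tI$, so this is an equilibrium. Edges between different cliques contribute nothing to the second sum in~\eqref{eq:hessian}, and
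\[
H=\frac12\sum_{a(j)=a(k)}|\Omega_j-\Omega_k|^2\geq0.
\]

On $SO(d)$, let $J$ be the planar quarter turn and take $R_j=\diag(J^{a(j)},I_{d-2})$. Then $S_j=\diag(tI_2,3tI_{d-2})$, so this too is an equilibrium. A tangent vector has the form
\[
X_j=\begin{pmatrix}\varphi_jJ^{a(j)+1}&-\xi_j^T\\ \xi_jJ^{a(j)}&\Omega_j'\end{pmatrix},
\]
and~\eqref{eq:hessian} splits into three parts. The parts in $\varphi$ and $\Omega'$ are
\[
\sum_{a(j)=a(k)}(\varphi_j-\varphi_k)^2
\qquad\text{and}\qquad
\frac12\sum_{j,k}A_{jk}|\Omega_j'-\Omega_k'|^2,
\]
which are nonnegative. For the remaining part, identify a fixed row of $\xi_j$ with a complex number $\zeta_j$, in such a way that $J$ acts as multiplication by $i$. That row contributes
\[
4t|\zeta|^2-\zeta^*A\zeta-\widetilde\zeta^{\,*}A\widetilde\zeta,
\qquad\widetilde\zeta_j=i^{a(j)}\zeta_j.
\]
The matrix $A$ annihilates vectors that sum to zero on each clique. On the modes $i^{la(j)}$, for $l=0,1,2,3$, its eigenvalues are $3t,t,-t,t$. Passing from $\zeta$ to $\widetilde\zeta$ shifts $l$ by one, and cyclically consecutive eigenvalues sum to at most $4t$. Hence this contribution is nonnegative as well.
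\end{proof}

The threshold for linear instability of all nonsynchronous equilibria is therefore exactly $3/4$ on every $U(d)$ and on $SO(3)$. On $SO(d)$ with $d\geq4$, it lies between $3/4$ and $4/5$. We expect that it equals $3/4$ there too, but we have not proved this. The derivation of~\eqref{eq:gamma} holds for any $\delta$, so it already excludes stable equilibria with $Mv=0$ when $\bmu>3/4$.

The states in Theorem~\ref{thm:sharp} are only marginally stable, and they do not show that global synchrony fails at $3/4$. On $U(d)$, it does fail somewhat below that value. If $\theta$ is an equilibrium of the scalar model, then $R_j=e^{i\theta_j}I$ is an equilibrium of~\eqref{eq:model} with
\[
H=\frac12\sum_{j,k}A_{jk}\cos(\theta_j-\theta_k)|\Omega_j-\Omega_k|^2.
\]
Thus a scalar pattern that is strictly stable, apart from a common phase shift, gives an attracting pattern on every $U(d)$. Yoneda, Tatsukawa, and Teramae~\cite{yoneda} found such patterns with connectivity $0.6838$. Whether nonlinear analysis can lower the guarantee of global synchrony below $3/4$ for matrices, as it has for phases, remains open.

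\end{document}
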